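\documentclass[reqno,11pt]{amsart}
\usepackage[marginratio=1:1,total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\rkerr}{\mathfrak{r}}
\newcommand{\Hb}{\bar H}
\newcommand{\Xs}{\mathcal{X}^s}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Quasinormal modes for the Kerr black hole by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stucker's theorem that the cutoff resolvent of the wave operator on a subextremal Kerr spacetime continues meromorphically. One energy estimate for an ordinary differential operator controls the horizon and the ergoregion, for every real Sobolev order above the threshold. At infinity we use a complex scaling that is holomorphic in the frequency. The proof needs no microlocal propagation or radial point estimates, no estimates for the adjoint and no deformation lemma. It also continues the cutoff resolvent to the whole logarithmic cover.
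\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quasinormal modes on black hole spacetimes}

A perturbed black hole rings at complex frequencies determined by its mass and angular momentum. These quasinormal modes (QNMs) can be defined as the poles of a meromorphically continued resolvent. For spherically symmetric black holes this was done by Bachelot--Motet-Bachelot \cite{BMB} and S\'a Barreto--Zworski \cite{SBZ}. Dyatlov \cite{Dy} and Vasy \cite{Va} treated Kerr--de Sitter black holes, and Vasy's microlocal framework has become the standard way to handle a horizon. Warnick \cite{Wa} gave a parallel theory based on the red-shift estimates of Dafermos--Rodnianski \cite{DR}. It uses integer Sobolev orders and, when there is an ergoregion, finitely many angular modes.

The Kerr black hole has both an ergoregion and an asymptotically flat end. Its QNMs were constructed independently by Stucker \cite{St} and by Gajic--Warnick \cite{GW}. The second construction uses Gevrey regularity at null infinity and covers the sector $-\frac\pi6<\arg\sigma<\frac{7\pi}6$, while the first covers $-\pi<\arg\sigma<2\pi$. Our aim is to prove Stucker's continuation theorem by elementary means.

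\subsection{Meromorphic continuation of the cutoff resolvent}

Let $g$ be the Kerr metric with mass $m$ and specific angular momentum $a$, where $|a|<m$. We consider $P(\sigma)=e^{i\sigma t_*}\Box_ge^{-i\sigma t_*}$ on the slice $X=(r_0,\infty)\times\Sph^2\subset\R^3$, whose boundary lies inside the black hole; see Section \ref{s:kerr}. Restricting $H^s(\R^3)$ and $C_c^\infty(\R^3)$ to $X$ gives the spaces $\Hb^s$ and $C_c^\infty(\bar X)$.

Let $\Lambda$ be the logarithmic cover of $\C\setminus\{0\}$, and identify the upper half-plane with $\{0<\arg\sigma<\pi\}\subset\Lambda$. For $s\in\R$, let $\Omega_s$ be the connected component of
\begin{equation}\label{e:omega}
 \Bigl\{\sigma\in\Lambda \;\Big|\; \Im\sigma>\frac1\alpha\Bigl(\frac12-s\Bigr)\Bigr\},
 \qquad \alpha=2\Bigl(m+\frac{m^2}{\sqrt{m^2-a^2}}\Bigr),
\end{equation}
that meets the upper half-plane. For $s\le\frac12$ this component is a half-plane. For $s>\frac12$ it is the whole set \eqref{e:omega}, which then contains all small $\sigma$ and is preserved when $|\sigma|$ decreases. The sets $\Omega_s$ increase with $s$ and exhaust $\Lambda$.

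\begin{thm}\label{t:main}
For every $s\in\R$ and $\chi\in C_c^\infty(\bar X)$, the cutoff resolvent
\[
 \chi P(\sigma)^{-1}\chi:\Hb^{s-1}\to\Hb^s
\]
continues from $\Im\sigma\gg0$ to a meromorphic family on $\Omega_s$ whose poles have finite rank.

Moreover, there are a radius $R_0$ and a closed discrete set $\mathrm{QNM}\subset\Lambda$, both independent of $s$ and $\chi$, with the following property. If $\chi=1$ on $\{r<R\}$ for some $R>R_0$, then the set of poles is exactly $\mathrm{QNM}\cap\Omega_s$.
\end{thm}

\begin{rmk}
Restricting to $-\pi<\arg\sigma<2\pi$ gives \cite[Theorem 1.1]{St}, with the same spaces and the same threshold. The continuation to the remaining sheets was left as an expectation in \cite[Remark 1.2]{St}. That paper also proves two separate results on the location of QNMs, at high and at low energy. We do not revisit them.
\end{rmk}

The proof in \cite{St} analyzes the bicharacteristic flow and then combines radial point, propagation and hyperbolic estimates, for the operator and for its adjoint. The scaled operators live on totally real submanifolds of $\C^3$, and different scaling angles are compared through the deformation lemma of Sj\"ostrand--Zworski \cite{SZ}. These tools remain in use; see \cite{PV,TT}. Zworski's simplification \cite{Zw} of Vasy's method, for asymptotically hyperbolic manifolds, still rests on pseudodifferential and hyperbolic estimates. We replace this machinery by three observations.

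The first concerns the horizon and the ergoregion. Modulo a term of order zero, a multiple of $P(\sigma)$ is diagonal in the ordinary spherical harmonics, and its leading radial coefficient is a quadratic polynomial. So we can commute it explicitly with the weight
\begin{equation}\label{e:weightintro}
 (\varepsilon\nu-\partial_r)^{s-1+N}(\nu-\partial_r)^{-N},
\end{equation}
where $\nu$ is the angular frequency, and then apply the constant coefficient multiplier $c-\partial_r$. The total order $s-1$ of the weight produces the threshold in \eqref{e:omega}. The large parameter $N$ produces a positive term that absorbs the effect of rotation, uniformly in the azimuthal number.

Using $\partial_r$ as multiplier and commutator is the red-shift argument of \cite{DR,Wa}. The weight \eqref{e:weightintro} exploits the monotonicity of the radial momentum that also underlies the flow analysis in \cite{Va,St}. For a different use of the polynomial coefficients, see \cite{PV}. To our knowledge, the weight and the resulting direct estimate are new.

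The second observation concerns infinity. We write $\sigma=ie^\zeta$ and replace $r$ by $e^{-\zeta}r$ for large $r$. This gives a single family $P_\zeta$, holomorphic on an arbitrarily large disc and asymptotic to $e^{2\zeta}(\Delta+1)$. For real $\zeta$ the substitution is a change of variables, so the identity theorem shows that $\chi P_\zeta^{-1}\chi$ is the required continuation. This is the original reasoning of Aguilar--Combes \cite{AC} and Balslev--Combes \cite{BC}, in the exterior form of Hunziker \cite{Hu}. Scalings that depend on the frequency are familiar from perfectly matched layers \cite{NW}. The slowly varying profile and the comparison with the Laplacian are as in \cite{SZ,St}.

The third observation is that an a priori estimate for $P_\zeta$ alone suffices. The index is locally constant among semi-Fredholm operators, and the Cauchy problem gives invertibility for $\Im\sigma\gg0$.

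Finally, as in \cite{St}, unique continuation shows that the poles do not depend on $\chi$. We need it only for the unscaled operator.

\subsection{Outline of the paper}
\begin{itemize}
\item Section \ref{s:prelim} states the textbook results we use and introduces one-sided fractional derivatives.
\item Section \ref{s:main} constructs $P_\zeta$ and proves that it is Fredholm, Proposition \ref{p:fredholm}. The central step is the energy estimate of Lemma \ref{l:energy}. Theorem \ref{t:main} is deduced in Section \ref{s:qnm}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

We write $D=-i\partial$. The Laplacians $\Delta$ on $\R^3$ and $\Delta_{\Sph^2}$ on the sphere are nonnegative.

\subsection{Classical results}

Apart from basic properties of Sobolev spaces, we use three results without proof. For the first, see \cite[Section 23.2]{H3}; the exponential bound follows by iterating the estimate on a unit time interval.

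\begin{prop}[Cauchy problem]\label{p:cauchy}
Let $g$ be a smooth $t$-independent Lorentzian metric on $\R_t\times\R^3$ with $dt$ timelike. Suppose that $g$ tends to the Minkowski metric at spatial infinity and that all derivatives of its coefficients are bounded. Let $s\in\R$. For $F\in C([0,\infty);H^{s-1})$ and Cauchy data in $H^s\times H^{s-1}$, the equation $\Box_gv=F$ has a unique solution in $C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$. It is supported in the causal future of the supports of $F$ and the data. There are $C,\tau_s>0$ such that, when $F=0$,
\[
 \|v(t)\|_{H^s}+\|\partial_tv(t)\|_{H^{s-1}}\le Ce^{\tau_st}\bigl(\|v(0)\|_{H^s}+\|\partial_tv(0)\|_{H^{s-1}}\bigr).
\]
\end{prop}

For the second, see \cite[Section 18.1]{H3} and \cite[Theorem 8.6.1]{H1}.

\begin{prop}[Interior elliptic regularity]\label{p:elliptic}
Let $Q$ be a second order elliptic differential operator with smooth complex coefficients on an open set $V\subset\R^3$. Let $s\in\R$, and let $\chi_1,\chi_2\in C_c^\infty(V)$ with $\chi_2=1$ near $\supp\chi_1$. Then
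\[
 \|\chi_1u\|_{H^{s+1}}\le C\bigl(\|\chi_2Qu\|_{H^{s-1}}+\|\chi_2u\|_{H^{s-1}}\bigr),\qquad u\in C^\infty(V).
\]
If the coefficients are real analytic, then so is every distribution $u$ on $V$ with $Qu=0$.
\end{prop}

For the third, see \cite[Section 19.1]{H3} and \cite[Theorem C.8]{DZ}.

\begin{prop}[Fredholm theory]\label{p:abstract}
Let $\mathcal X,\mathcal Y$ be Banach spaces.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $S,K:\mathcal X\to\mathcal Y$ are bounded, $K$ is compact and $\|u\|\le C(\|Su\|+\|Ku\|)$ for all $u$, then $S$ has finite-dimensional kernel and closed range.
\item The index, with values in $\mathbb Z\cup\{-\infty\}$, is locally constant on the set of bounded operators with finite-dimensional kernel and closed range.
\item If a holomorphic family of Fredholm operators on a connected open subset of $\C$ is invertible at one point, then its inverse is meromorphic with poles of finite rank.
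\end{enumerate}
\end{prop}

\subsection{One-sided derivatives and extendable distributions}\label{s:frac}

Let $0<r_0<2m$ and $X=\{x\in\R^3 \mid |x|>r_0\}$. We give $\Hb^s$ the quotient norm, so that $C_c^\infty(\bar X)$ is dense in it. Let $\cD$ be the space of smooth functions on $[r_0,\infty)$ that vanish for $r\ge4m$. Without subscripts, $\|\cdot\|$ and $\pair{\cdot}{\cdot}$ refer to $L^2((r_0,\infty),dr)$.

Consider the algebra of functions on $\{\Re z\le0\}$ generated by the powers $(\lambda-z)^p$ with $\lambda>0$ and $p\in\R$. It contains the polynomials and is closed under differentiation. For $\omega$ in this algebra, let $\omega(\partial_r)$ be the Fourier multiplier on $\R$ with symbol $\omega(i\xi)$.

These operators preserve the property of being supported in a given half-line $(-\infty,r_1]$. Indeed, for $p<0$ the convolution kernel of $(\lambda-\partial_r)^p$ is $\mathbf 1_{r<0}\,e^{\lambda r}|r|^{-p-1}/\Gamma(-p)$, and the other powers are obtained by composing with differential operators. Hence $\omega(\partial_r)$ acts on $\cD$: we extend to $\R$, apply the multiplier and restrict, and the result does not depend on the extension. This action respects products. For $\nu\ge1$ we set
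\[
 \|w\|_{p,\nu}=\|(\nu-\partial_r)^pw\|,\qquad w\in\cD.
\]
Such norms are a standard description of extendable distributions; compare \cite[Appendix B.2]{H3}.

Let $Y_{\ell k}$, $|k|\le\ell$, be orthonormal spherical harmonics with $D_\varphi Y_{\ell k}=kY_{\ell k}$. Put $\nu_\ell=(1+\ell(\ell+1))^{1/2}$, so that $(1+\Delta_{\Sph^2})Y_{\ell k}=\nu_\ell^2Y_{\ell k}$ and $|k|\le\nu_\ell$.

\begin{lemma}\label{l:frac}
Let $\omega$ be as above and $w\in\cD$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\omega(\partial_r)w\|\le\sup_{\xi\in\R}|\omega(i\xi)|\,\|w\|$.
\item If $q(r)$ is a polynomial of degree at most two, then
\[
 \omega(\partial_r)(qw)=q\,\omega(\partial_r)w+q'\,\omega'(\partial_r)w+\tfrac12q''\,\omega''(\partial_r)w.
\]
\item Let $p\in\R$. For $u=\sum u_{\ell k}(r)Y_{\ell k}\in C_c^\infty(\bar X)$ supported in $\{r\le4m\}$, the quantities $\|u\|_{\Hb^p}^2$ and $\sum\|u_{\ell k}\|_{p,\nu_\ell}^2$ are comparable, with constants independent of $u$. In particular, multiplication by a smooth function of $r$ is bounded for $\|\cdot\|_{p,\nu_\ell}$, uniformly in $\ell$.
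\end{enumerate}
\end{lemma}

\begin{proof}
For (i), extend $w$ by zero and use Plancherel's theorem. For (ii), apply $[\omega(\partial_r),r]=\omega'(\partial_r)$ twice.

For (iii), extensions of $u$ can be cut off to $\{r_0/2<r<5m\}$, where the Sobolev norms of $\R^3$ and of the cylinder $\R\times\Sph^2$ are equivalent. The operator acting as $(\nu_\ell-\partial_r)^p$ on each harmonic is unitary from $H^p(\R\times\Sph^2)$ to $L^2(\R\times\Sph^2)$. Both it and its inverse preserve support in $\{r\le r_0\}$, so it identifies the two quotient norms. The last claim follows by taking $u=wY_{\ell k}$.
\end{proof}

\section{Quasinormal modes from the complex scaled spectral family}\label{s:main}

\subsection{The Kerr metric}\label{s:kerr}

We use the coordinates of \cite{St}, writing $\varphi$ for the angle $\varphi_*$ there. Let
\[
 \mu=r^2-2mr+a^2=(r-r_-)(r-r_+),\qquad r_\pm=m\pm\sqrt{m^2-a^2},\qquad \rkerr^2=r^2+a^2\cos^2\theta,
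\]
and fix $r_0\in(m,r_+)$. The energy estimate will rest on the signs
\begin{equation}\label{e:signs}
 \mu(r_0)<0,\qquad \mu'(r)\ge\mu'(r_0)>0\quad\text{for } r\ge r_0.
\end{equation}
On $\R_{t_*}\times\bar X$, with $Z=\partial_r+h(r)\partial_{t_*}$, the dual metric is given by
\begin{equation}\label{e:metric}
 -\rkerr^2g^{-1}=\mu Z^2+2Z\bigl((r^2+a^2)\partial_{t_*}+a\partial_\varphi\bigr)+\partial_\theta^2+\Bigl(\frac{\partial_\varphi}{\sin\theta}+a\sin\theta\,\partial_{t_*}\Bigr)^2.
\end{equation}
The smooth real function $h$ fixes the time function. It is chosen so that $dt_*$ is timelike for $r\ge r_0$ and $h=-(r^2+a^2)/\mu$ for $r>R_0$. (One may take $h=-1$ near $[r_0,r_+]$ and interpolate by a convex combination.) Increasing $R_0$, we assume $R_0\ge2m$.

With $b=r^2+a^2+\mu h$, the spectral family satisfies
\begin{equation}\label{e:P}
\begin{split}
 \rkerr^2P(\sigma)={}&D_r\mu D_r+\Delta_{\Sph^2}+2aD_rD_\varphi-\sigma\bigl(D_rb+bD_r+2a(1+h)D_\varphi\bigr)\\
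 &+\sigma^2\bigl(\mu h^2+2(r^2+a^2)h+a^2\sin^2\theta\bigr).
\end{split}
\end{equation}
For $r>R_0$ this becomes
\begin{equation}\label{e:Pfar}
 \rkerr^2P(\sigma)=D_r\mu D_r+\Delta_{\Sph^2}+2aD_rD_\varphi+\frac{4ma\sigma r}{\mu}D_\varphi-\sigma^2\Bigl(\frac{(r^2+a^2)^2}{\mu}-a^2\sin^2\theta\Bigr).
\end{equation}
We first recall why the resolvent exists for $\Im\sigma\gg0$.

\begin{lemma}\label{l:resolvent}
For each $s\in\R$ there is $\tau_s>0$ such that, for $\Im\sigma>\tau_s$ and $f\in\Hb^{s-1}$, the equation $P(\sigma)u=f$ has a unique solution $u\in\Hb^s$. The operators $P(\sigma)^{-1}:\Hb^{s-1}\to\Hb^s$ are bounded and holomorphic in $\sigma$.
\end{lemma}

\begin{proof}
Extend the lapse, shift and spatial metric of $g$ smoothly to $\R^3$, keeping the lapse and the spatial metric positive. Proposition \ref{p:cauchy} applies to the resulting metric and provides $\tau_s$.

On $\{r_0\le r<r_+\}$ both $dt_*$ and $dr$ are timelike, so $g^{-1}(dt_*,-dr)=b/\rkerr^2$ does not vanish there. It is positive because $b(r_+)>0$. Thus $r$ decreases along future causal curves in this region, and no such curve leaves $\{r\le r_0\}$.

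Given $f$, extend it to $\R^3$ and solve $\Box_gv=0$ with $v(0)=0$ and $g^{-1}(dt_*,dt_*)\,\partial_{t_*}v(0)=f$. Then $u=\int_0^\infty e^{i\sigma t_*}v(t_*)|_X\,dt_*$ solves $P(\sigma)u=f$. The integral converges in $\Hb^s$ for $\Im\sigma>\tau_s$, which gives boundedness and holomorphy.

Now let $u\in\Hb^s$ satisfy $P(\sigma)u=0$, and let $\tilde u\in H^s(\R^3)$ extend $u$. Then $\Box_g(e^{-i\sigma t_*}\tilde u)$ is supported in $\{r\le r_0\}$. By Proposition \ref{p:cauchy} at order $s-1$, for $t_*\ge0$ the function $e^{-i\sigma t_*}\tilde u$ agrees over $X$ with the homogeneous solution having the same Cauchy data. Hence $e^{t_*\Im\sigma}\|u\|_{\Hb^s}=\cO(e^{\tau_st_*})$, and $u=0$.
\end{proof}

\subsection{The complex scaled operator}\label{s:scaling}

From now on we identify $\Lambda$ with $\C$ through the coordinate $\zeta$ defined by
\[
 \sigma=ie^\zeta,\qquad \arg\sigma=\tfrac\pi2+\Im\zeta.
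\]
Fix $T>0$ and $R_1>\max(R_0,100m)$. Since $\int^\infty dr/r$ diverges, there is a smooth real function $\psi$ with $\psi=0$ for $r\le R_1$, $\psi=1$ for large $r$, and $|r\psi'|\le1/(10T)$. For $|\zeta|<T$ put
\[
 \rho(r)=re^{-\zeta\psi(r)},\qquad J=\frac{r\rho'}{\rho}=1-\zeta r\psi'.
\]
Then $|J-1|\le\frac1{10}$. Also $r\partial_r\log|\rho|=\Re J>0$, so $|\rho|>100m$ for $r\ge R_1$.

We define $P_\zeta=P(ie^\zeta)$ on $\{r\le R_1\}$. On $\{r>R_0\}$ we define $P_\zeta$ by making the substitutions
\[
 r\mapsto\rho(r),\qquad D_r\mapsto\rho'(r)^{-1}D_r,\qquad \sigma\mapsto ie^\zeta
\]
in \eqref{e:Pfar}, including in the factor $\rkerr^2$. The two definitions agree on the overlap. The coefficients are rational in $\rho$, and their denominators $\mu(\rho)$ and $\rho^2+a^2\cos^2\theta$ do not vanish. No branch has to be chosen, which is why $\Im\zeta$ can be arbitrarily large.

\begin{lemma}\label{l:scaled}
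The following hold for $|\zeta|<T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Cartesian coefficients of $P_\zeta$ are holomorphic in $\zeta$. They are bounded together with all their $x$-derivatives, uniformly in $\zeta$.
\item $P_\zeta=e^{2\zeta}(\Delta+1)+Q_\zeta$, where the coefficients of $Q_\zeta$ and all their derivatives are $\cO(r^{-1})$.
\item $P_\zeta$ and $P(\sigma)$ are elliptic on $\{r>2m\}$.
\item For real $\zeta$, pullback by $F_\zeta(x)=e^{-\zeta\psi(|x|)}x$ is an automorphism of every $\Hb^s$, and $P_\zeta F_\zeta^*=F_\zeta^*P(ie^\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $r$ we have $\rho=e^{-\zeta}r$ and $\sigma\rho=ir$. So $(\rho^2+a^2\cos^2\theta)P_\zeta$ equals
\[
 D_r\bigl(r^2-2me^\zeta r+a^2e^{2\zeta}\bigr)D_r+\Delta_{\Sph^2}+2ae^\zeta D_rD_\varphi+\cO(r^{-1})D_\varphi+r^2+\cO(r),
\]
where the error bounds persist under differentiation. Now $\Delta=r^{-2}(D_rr^2D_r+\Delta_{\Sph^2})$, and $D_r$ and $r^{-1}D_\varphi$ have Cartesian coefficients homogeneous of degree zero. This gives (i) and (ii).

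For (iii), let $\xi$ be dual to $r$ and let $\eta\in T^*\Sph^2$, so that $|\eta_\varphi|\le|\eta|$. The principal symbol of $\rkerr^2P(\sigma)$ is $\mu\xi^2+2a\xi\eta_\varphi+|\eta|^2$. It is positive definite when $\mu>a^2$, that is, when $r>2m$. For $r\ge R_1$, the principal symbol of $(\rho^2+a^2\cos^2\theta)P_\zeta$ is
\[
 \frac{\mu(\rho)}{\rho^2J^2}(r\xi)^2+\frac{2a}{\rho J}(r\xi)\eta_\varphi+|\eta|^2,
 \qquad\text{with}\quad \Bigl|\frac{\mu(\rho)}{\rho^2J^2}-1\Bigr|\le\frac13,\quad \Bigl|\frac{2a}{\rho J}\Bigr|\le\frac13.
\]
Its real part is therefore at least $\frac12(r^2\xi^2+|\eta|^2)$.

For real $\zeta$ we have $\rho'>0$. So $F_\zeta$ is a diffeomorphism of $\R^3$ that is the identity on $\{r\le R_1\}$ and linear near infinity. Part (iv) follows from the chain rule.
\end{proof}

\subsection{Fredholm property of the complex scaled operator}

Fix a smooth function $\chi_\infty(r)$ equal to $0$ for $r\le3m$ and to $1$ for $r\ge4m$. Let $\Xs$ be the closure of $C_c^\infty(\bar X)$ in the Banach space of all $u\in\Hb^s$ for which
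\[
 \|u\|_{\Xs}=\|u\|_{\Hb^s}+\|\chi_\infty u\|_{\Hb^{s+1}}+\|P(0)u\|_{\Hb^{s-1}}
\]
is finite. Then $\Hb^{s+1}\subset\Xs\subset\Hb^s$. Because we take the closure, estimates only have to be proved for smooth functions.

The second order coefficients of $P_\zeta-P(0)$ vanish for $r\le R_1$, so
\begin{equation}\label{e:difference}
 \|(P_\zeta-P(0))u\|_{\Hb^{s-1}}\le C\bigl(\|u\|_{\Hb^s}+\|\chi_\infty u\|_{\Hb^{s+1}}\bigr).
\end{equation}
Together with Lemma \ref{l:scaled}(i), this shows that $P_\zeta:\Xs\to\Hb^{s-1}$ is a holomorphic family of bounded operators on $\{|\zeta|<T\}$.

\begin{prop}\label{p:fredholm}
Let $s\in\R$, and fix a real $\zeta_0\in\Omega_s$ with $e^{\zeta_0}>\max(\tau_s,\tau_{s+1})$. For $T>|\zeta_0|$, let $U_T$ be the component of $\Omega_s\cap\{|\zeta|<T\}$ containing $\zeta_0$. Then $P_\zeta:\Xs\to\Hb^{s-1}$ is Fredholm for $\zeta\in U_T$ and invertible for real $\zeta$ near $\zeta_0$. Its inverse is meromorphic on $U_T$ with poles of finite rank.
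\end{prop}

The proof is given in Section \ref{s:proof}. It combines an estimate in $\{r>2m\}$ with one in $\{r\le4m\}$. Neither needs to be uniform in $\zeta$.

\subsection{Elliptic estimates outside the ergoregion}

\begin{lemma}\label{l:exterior}
Let $|\zeta|<T$ and $s\in\R$. Let $\chi_1$ be smooth, supported in $\{r>2m\}$ and equal to $1$ for large $r$. Then there are $C>0$ and $\chi_0\in C_c^\infty(\bar X)$ such that
\[
 \|\chi_1u\|_{\Hb^{s+1}}\le C\bigl(\|P_\zeta u\|_{\Hb^{s-1}}+\|\chi_0u\|_{\Hb^{s-1}}\bigr),\qquad u\in C_c^\infty(\bar X).
\]
\end{lemma}

\begin{proof}
The operator $\Delta+1$ is an isometry from $H^{s+1}(\R^3)$ to $H^{s-1}(\R^3)$. Let $\chi_2$ be smooth, equal to $1$ near infinity and supported in $\{r>R_2\}$. If $R_2$ is large, Lemma \ref{l:scaled}(ii) gives $\|Q_\zeta\chi_2u\|_{H^{s-1}}\le\frac12|e^{2\zeta}|\,\|\chi_2u\|_{H^{s+1}}$. Hence
\[
 \|\chi_2u\|_{H^{s+1}}\le C\bigl(\|\chi_2P_\zeta u\|_{H^{s-1}}+\|[P_\zeta,\chi_2]u\|_{H^{s-1}}\bigr).
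\]
The function $\chi_1-\chi_2$ and the coefficients of $[P_\zeta,\chi_2]$ have compact support in $\{r>2m\}$, where $P_\zeta$ is elliptic. So Proposition \ref{p:elliptic} bounds both $(\chi_1-\chi_2)u$ and the commutator term as required.
\end{proof}

\subsection{An energy estimate across the ergoregion and the horizon}

\begin{lemma}\label{l:energy}
Let $s\in\R$ and $\sigma\in\C$ satisfy $\delta:=s-\frac12+\alpha\Im\sigma>0$. Then there is $C>0$ such that, for all $u\in C_c^\infty(\bar X)$ supported in $\{r\le4m\}$,
\begin{equation}\label{e:energy}
 \|u\|_{\Hb^s}\le C\bigl(\|P(\sigma)u\|_{\Hb^{s-1}}+\|u\|_{\Hb^{s-1}}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to one variable.} The validity of \eqref{e:energy} is unaffected if we multiply $P(\sigma)$ by $\rkerr^2$, add a smooth function to it, or conjugate it by a nonvanishing smooth function. By \eqref{e:metric}, $D_r$ and $h$ enter $P(\sigma)$ only through $D_r-\sigma h$. So passing to $e^{-i\sigma H(r)}P(\sigma)e^{i\sigma H(r)}$ replaces $h$ by $h-H'$, and we may use any smooth $h$ in this proof. We choose
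\[
 1+h=\frac{\alpha-2m}{r-r_-}.
\]
Since $(\alpha-2m)(r_+-m)=2m^2$, this gives
\[
 b=2mr+(\alpha-2m)(r-r_+)=\alpha(r-m)=\tfrac\alpha2\mu'.
\]
By \eqref{e:P}, after adding a smooth function, $\rkerr^2P(\sigma)$ acts on the coefficient of $Y_{\ell k}$ as
\[
 A=-\mu\partial_r^2-\gamma\mu'\partial_r-2iak\,\partial_r+\nu^2+kW,
\]
where
\[
 \nu=\nu_\ell\ge\max(1,|k|),\qquad \gamma=1-i\alpha\sigma,\qquad W(r)=-\frac{2a\sigma(\alpha-2m)}{r-r_-}.
\]
Put $p=s-1$, so that $\Re\gamma+p-\frac12=\delta$. By Lemma \ref{l:frac}(iii), it suffices to prove
\begin{equation}\label{e:ode}
 \|w\|_{p+1,\nu}\le C\bigl(\|Aw\|_{p,\nu}+\|w\|_{p,\nu}\bigr),\qquad w\in\cD,
\end{equation}
with $C$ independent of $\ell$ and $k$.

We will use two parameters $N>0$ and $\varepsilon\in(0,1)$, to be fixed at the end. No constant below depends on $w$, $\ell$ or $k$. The constants $C$ and those implicit in $\cO(\cdot)$ may depend on $N$ and $\varepsilon$. The constants $c,c_1,C_0,C_1$ do not.

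\smallskip
\emph{Step 2: commutation.} Define
\[
 \omega(z)=(\varepsilon\nu-z)^{p+N}(\nu-z)^{-N},\qquad v=\omega(\partial_r)w,\qquad y=\nu(\nu-\partial_r)^{-1}v.
\]
By Lemma \ref{l:frac}(i), the norms $\|\omega(\partial_r)\,\cdot\,\|$ and $\|\cdot\|_{p,\nu}$ are equivalent uniformly in $\nu$, and
\begin{equation}\label{e:y}
 v=y-\nu^{-1}y',\qquad \|y\|\le\|v\|,\qquad \|y'\|\le\|v'\|.
\end{equation}
We have $\omega'/\omega=N(\nu-z)^{-1}-(p+N)(\varepsilon\nu-z)^{-1}$. It follows that $\nu\omega'/\omega$, $z\omega'/\omega$ and $z^2\omega''/\omega$ are $\cO(1)$ on the imaginary axis, and that
\begin{equation}\label{e:identity}
 z^2\frac{\omega'}{\omega}=pz+N\frac{\nu z}{\nu-z}-(p+N)\varepsilon\nu\,\frac{z}{\varepsilon\nu-z}.
\end{equation}
Write $\equiv$ for equality up to a function of norm $\cO(\|v\|)$. Lemma \ref{l:frac}(i) and (ii) give
\[
 \omega(\partial_r)(\mu w'')\equiv\mu v''+\mu'\,\Bigl(z^2\frac{\omega'}{\omega}\Bigr)(\partial_r)v,
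 \qquad \omega(\partial_r)(\mu'w')\equiv\mu'v'.
\]
Next apply Lemma \ref{l:frac}(ii) to $Ww$ with $q=r-r_-$. Since $qW$ is constant, we get
\[
 k\,\omega(\partial_r)(Ww)=kWv-\frac{k}{r-r_-}\,\omega'(\partial_r)(Ww)\equiv kWv.
\]
Here we used $\nu\|\omega'(\partial_r)(Ww)\|\le C\|Ww\|_{p,\nu}\le C\|v\|$. Finally, $|z/(\varepsilon\nu-z)|\le1$ on the imaginary axis and $0<\mu'\le6m$ on $[r_0,4m]$. So \eqref{e:identity} yields
\begin{equation}\label{e:commuted}
 \omega(\partial_r)Aw=A_0v-N\mu'y'+kWv+e,\qquad \|e\|\le6m|p+N|\,\varepsilon\nu\|v\|+C\|v\|,
\end{equation}
where
\[
 A_0v=-\mu v''-(\gamma+p)\mu'v'-2iak\,v'+\nu^2v.
\]

\smallskip
\emph{Step 3: the multiplier.} We pair \eqref{e:commuted} with $cv-v'$, for a small constant $c>0$. Set
\[
 E=\|v'\|^2+\nu^2\|v\|^2,\qquad B=|\mu(r_0)|\,|v'(r_0)|^2+\nu^2|v(r_0)|^2,\qquad L=\|v\|E^{1/2}.
\]
Terms of size $\cO(L)$ will be harmless.

Consider first $A_0v$. Integrating by parts and using $\mu(r_0)<0$, we find
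\begin{align*}
 \Re\pair{A_0v}{-v'}&=\delta\int\mu'|v'|^2\,dr+\tfrac12B,\\
 \Re\pair{A_0v}{v}&=\int\mu|v'|^2\,dr+\nu^2\|v\|^2-\Re\pair{2iak\,v'}{v}+\Re(\mu v'\bar v)(r_0)+\cO(L)\\
 &\ge\tfrac12\nu^2\|v\|^2-2m^2\|v'\|^2-\tfrac m2B-CL.
\end{align*}
The last line uses $\mu\ge a^2-m^2$ and $2|ak|\,\|v'\|\|v\|\le2a^2\|v'\|^2+\frac12\nu^2\|v\|^2$. By \eqref{e:signs} and $\delta>0$, we can fix $c>0$ and then $c_1>0$ so small that
\begin{equation}\label{e:term1}
 \Re\pair{A_0v}{cv-v'}\ge3c_1(E+B)-CL.
\end{equation}

The term containing $N$ has a good sign. Since $v'=y'-\nu^{-1}y''$ and $\mu''=2$,
\[
 \Re\pair{\mu'y'}{v'}=\int\mu'|y'|^2\,dr+\frac{\mu'(r_0)}{2\nu}|y'(r_0)|^2+\frac1\nu\|y'\|^2\ge\mu'(r_0)\|y'\|^2.
\]
Also $\pair{\mu'y'}{v}=\cO(L)$ by \eqref{e:y}. Hence
\begin{equation}\label{e:term2}
 \Re\pair{-N\mu'y'}{cv-v'}\ge N\mu'(r_0)\|y'\|^2-CL.
\end{equation}

The term $kWv$, which comes from the rotation, can be estimated in terms of $y'$. We have $\pair{kWv}{v}=\cO(L)$. Inserting $v=y-\nu^{-1}y'$ and integrating by parts gives
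\[
 \pair{kWv}{v'}=-k(Wy\bar v)(r_0)-k\pair{W'y+Wy'}{v}-\frac k\nu\pair{Wy'}{v'}.
\]
As $|k|\le\nu$, the modulus of this is at most $C_0|y(r_0)|B^{1/2}+C_0\|y'\|E^{1/2}+CL$. Moreover $|y(r_0)|^2\le2\|y\|\|y'\|\le2L$. Young's inequality now gives
\begin{equation}\label{e:term3}
 |\pair{kWv}{cv-v'}|\le c_1(E+B)+C_1\|y'\|^2+CL.
\end{equation}

Choose $N$ with $N\mu'(r_0)\ge C_1$, and then $\varepsilon$ with $6m(1+c)|p+N|\varepsilon\le c_1$. Since $\|cv-v'\|\le(1+c)E^{1/2}$, the error in \eqref{e:commuted} satisfies $|\pair{e}{cv-v'}|\le c_1E+CL$. Combining this with \eqref{e:term1}, \eqref{e:term2} and \eqref{e:term3}, we obtain
\[
 c_1E\le\Re\pair{\omega(\partial_r)Aw}{cv-v'}+CL\le C\bigl(\|Aw\|_{p,\nu}+\|w\|_{p,\nu}\bigr)E^{1/2}.
\]
Since $\|w\|_{p+1,\nu}\le C\|(\nu-\partial_r)v\|\le CE^{1/2}$, this proves \eqref{e:ode}.
\end{proof}

\subsection{Proof of the Fredholm property}\label{s:proof}

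\begin{proof}[Proof of Proposition \ref{p:fredholm}]
Let $\zeta\in U_T$ and $u\in C_c^\infty(\bar X)$. The function $(1-\chi_\infty)u$ is supported in $\{r\le4m\}$, where $P_\zeta=P(ie^\zeta)$. So Lemma \ref{l:energy} gives
\[
 \|(1-\chi_\infty)u\|_{\Hb^s}\le C\bigl(\|P_\zeta u\|_{\Hb^{s-1}}+\|[P_\zeta,\chi_\infty]u\|_{\Hb^{s-1}}+\|(1-\chi_\infty)u\|_{\Hb^{s-1}}\bigr).
\]
Lemma \ref{l:exterior}, with $\chi_1=1$ on $\{r\ge3m\}$, controls both the commutator term and $\|\chi_\infty u\|_{\Hb^{s+1}}$. Then \eqref{e:difference} controls $\|P(0)u\|_{\Hb^{s-1}}$. Thus, for some $\chi_0\in C_c^\infty(\bar X)$,
\[
 \|u\|_{\Xs}\le C\bigl(\|P_\zeta u\|_{\Hb^{s-1}}+\|\chi_0u\|_{\Hb^{s-1}}\bigr).
\]
This extends to $u\in\Xs$ by density, and $\chi_0:\Xs\to\Hb^{s-1}$ is compact by Rellich's theorem. By Proposition \ref{p:abstract}(i), $P_\zeta$ has finite-dimensional kernel and closed range.

Now let $\zeta$ be real and close to $\zeta_0$. By Lemma \ref{l:scaled}(iv) and Lemma \ref{l:resolvent} at order $s$, the operator $P_\zeta$ is injective on $\Hb^s\supset\Xs$. By the same lemmas at order $s+1$, the image of $\Hb^{s+1}\subset\Xs$ contains $\Hb^s$. So the range is dense as well as closed, and $P_\zeta$ is invertible.

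Since $U_T$ is connected, Proposition \ref{p:abstract}(ii) shows that the index is zero throughout $U_T$. In particular each $P_\zeta$ is Fredholm, and Proposition \ref{p:abstract}(iii) applies.
\end{proof}

\subsection{Definition of quasinormal modes}\label{s:qnm}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Continuation.} Choose $R_1$ so large that $\supp\chi\subset\{r<R_1\}$. For real $\zeta$ near $\zeta_0$, the map $F_\zeta$ is the identity near $\supp\chi$. So Lemma \ref{l:scaled}(iv) gives
\begin{equation}\label{e:agree}
 \chi P_\zeta^{-1}\chi=\chi P(ie^\zeta)^{-1}\chi.
\end{equation}
By Proposition \ref{p:fredholm}, the left side is meromorphic on $U_T$ with poles of finite rank.

The connected sets $U_T$ increase with $T$. They exhaust $\Omega_s$, because every point of $\Omega_s$ is joined to $\zeta_0$ by a compact path. By \eqref{e:agree} and the identity theorem, the families obtained for different $T$ agree where both are defined. They therefore define a meromorphic family $\cR_\chi(\sigma):\Hb^{s-1}\to\Hb^s$ on $\Omega_s$. For the same reason, $\cR_\chi(\sigma)$ equals the holomorphic family $\chi P(\sigma)^{-1}\chi$ on the half-plane $\Im\sigma\gg0$.

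\smallskip
\emph{Independence of $s$.} Let $s<s'$. The continuations at orders $s$ and $s'$ agree on $C_c^\infty(\bar X)$ for $\Im\sigma\gg0$, and hence on all of $\Omega_s$. This subspace is dense in both $\Hb^{s-1}$ and $\Hb^{s'-1}$, so the two families have the same poles in $\Omega_s$.

\smallskip
\emph{Independence of $\chi$.} Let $\chi=1$ on $\{r<R\}$ with $R>R_0$, and suppose that $\cR_\chi$ is regular at $\sigma_0\in\Omega_s$. We show that $\cR_{\chi'}$ is then regular at $\sigma_0$ for every $\chi'\in C_c^\infty(\bar X)$.

Choose $R'$ such that $\chi$ and $\chi'$ are supported in $\{r<R'\}$, and $\tilde\chi\in C_c^\infty(\bar X)$ equal to $1$ on $X'=\{r_0<r<R'\}$. For $f\in C_c^\infty(\bar X)$ supported in $\{r<R'\}$, put $G(\sigma)f=(\cR_{\tilde\chi}(\sigma)f)|_{X'}$. Continuation from $\Im\sigma\gg0$ gives
\begin{equation}\label{e:twosided}
 P(\sigma)G(\sigma)f=f=G(\sigma)P(\sigma)f\quad\text{on }X'.
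\end{equation}
It also gives $\cR_\chi=\chi G\chi$ and $\cR_{\chi'}=\chi'G\chi'$ on $C_c^\infty(\bar X)$. So it suffices to show that $G$ is regular at $\sigma_0$.

On the connected set $\{R_0<r<R'\}$, both $P(\sigma_0)$ and its transpose are elliptic with real analytic coefficients, by \eqref{e:Pfar} and Lemma \ref{l:scaled}(iii). Proposition \ref{p:elliptic} thus gives unique continuation: a distribution on $X'$ that is annihilated by either operator and vanishes for $r<R$ is zero.

Suppose that $G\chi$ has a pole at $\sigma_0$, with leading Laurent coefficient $G_1\neq0$. Then $P(\sigma_0)G_1=0$ by \eqref{e:twosided}, and $\chi G_1=0$ because $\cR_\chi$ is regular. Unique continuation gives $G_1=0$, a contradiction. So $G\chi$ is regular.

Suppose next that $G$ has a pole at $\sigma_0$, with leading coefficient $G_2\ne0$. Then $G_2P(\sigma_0)=0$ by \eqref{e:twosided}, and $G_2\chi=0$ by the previous paragraph. For $\phi\in C_c^\infty(X')$, consider the distribution $f\mapsto(G_2f)(\phi)$ on $X'$. It is annihilated by the transpose of $P(\sigma_0)$ and vanishes for $r<R$, so it is zero. Hence $G_2$ vanishes on $C_c^\infty(X')$. For general $f$ we have $(1-\chi)f\in C_c^\infty(X')$, so $G_2f=G_2\chi f+G_2(1-\chi)f=0$. This is again a contradiction, and $G$ is regular.

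\smallskip
\emph{The set of quasinormal modes.} We have shown that whether $\sigma_0\in\Lambda$ is a pole of $\cR_\chi$ depends neither on $s$, provided $\sigma_0\in\Omega_s$, nor on $\chi$, provided $\chi=1$ on $\{r<R\}$ for some $R>R_0$. Let $\mathrm{QNM}$ be the set of these poles. It is locally finite in each $\Omega_s$, and these open sets cover $\Lambda$. Hence $\mathrm{QNM}$ is closed and discrete in $\Lambda$.
\end{proof}

\end{document}
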